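\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{On the Erd\H{o}s and Banks-Martin conjectures in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a primitive set $A\neq\{1\}$ of monic polynomials in $\F_q[x]$, let $\f(A)=\sum_{a\in A}\frac{1}{q^{\deg a}\deg a}$, and let $\I_{k,q}$ be the set of monic polynomials with $k$ irreducible factors. G\'omez-Colunga, Kavaler, McNew, and Zhu bounded $\f(A)$ uniformly. They conjectured that $\f(A)\leq\f(\I_{1,q})$, and that $\f(\I_{k,q})$ decreases with $k$ when $q\geq5$. We prove both conjectures. More generally, for every $q$ and $k$ we show that the supremum of $\f(A)$ over primitive sets whose elements have at least $k$ irreducible factors is exactly $\max\{\f(\I_{k,q}),1\}$, and we find all extremal sets. The Banks-Martin inequality for such sets holds for every $k$ when $q\geq 5$, and precisely for $k\leq 2$, $4$, and $7$ when $q=2$, $3$, and $4$.
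\end{abstract}

\maketitle

\section{Introduction}
A set is called primitive if none of its members is a multiple of a different member. Erd\H{o}s \cite{erdos} showed in 1935 that $\sum_{a\in A}1/(a\log a)$ is bounded as $A$ ranges over primitive sets of integers greater than $1$, and he later conjectured that the primes give the largest value. Lichtman \cite{lichtman23} proved this in 2022.

Banks and Martin \cite{bm} predicted in 2013 that the sum over the integers with exactly $k$ prime factors decreases with $k$. Lichtman \cite{lichtman20} found that this fails at $k=6$. Gorodetsky, Lichtman, and Wong \cite{glw} then showed that these sums increase for large $k$, and Padhi \cite{padhi} recently extended this to all $k\geq6$. The failure is caused by the prime $2$. Earlier this year, Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao \cite{chains} introduced a Markov chain method which gives a short proof of the Erd\H{o}s conjecture. It also shows that, among primitive sets of products of at least $k$ primes from a given set of \emph{odd} primes, the products of exactly $k$ have the largest sum.

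G\'omez-Colunga, Kavaler, McNew, and Zhu \cite{size,source} took up these questions in $\F_q[x]$, where the Erd\H{o}s sum is
\[\f(A) \ \coloneqq \ \sum_{a\in A}\frac{1}{q^{\deg a}\deg a}.\]
For primitive $A$ they obtained the upper bounds $1.8905\ldots$ when $q=2$, $e^\gamma=1.7810\ldots$ when $3\leq q\leq19$, and $1.8001\ldots$ when $q>19$. To our knowledge these have not been improved. Writing $\I_{k,q}$ for the set of monic polynomials with $k$ irreducible factors, counted with multiplicity, they made two conjectures.

\begin{conjecture}[\cite{size,source}]\label{conj.erdos}
Every primitive set $A\neq\{1\}$ of monic polynomials in $\F_q[x]$ satisfies $\f(A)\leq\f(\I_{1,q})$.
\end{conjecture}

\begin{conjecture}[\cite{source}]\label{conj.bm}
If $q\geq5$, then $\f(\I_{k,q})>\f(\I_{k+1,q})$ for every $k\geq1$.
\end{conjecture}

\noindent For $q=2$, $3$, and $4$ they found local minima of $\f(\I_{k,q})$ at $k=4$, $6$, and $9$, and suggested that these minima are global.

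In this paper, we prove all of these statements and solve the underlying extremal problem for every $q$ and $k$. Our main result, Theorem \ref{thm.main}, gives
\begin{equation}\label{eq.main}
\sup_A \f(A) \ = \ \max\{\f(\I_{k,q}),\,1\},
\end{equation}
where $A$ ranges over the primitive sets whose elements have at least $k$ irreducible factors. Put
\[K_2=2,\qquad K_3=4,\qquad K_4=7,\qquad K_q=\infty\quad(q\geq5).\]
When $k\leq K_q$, the set $\I_{k,q}$ is the unique maximizer, and the same is true after restricting to any set of irreducibles. When $k>K_q$, the supremum is $1$ and is not attained.

In Sections 2 and 3, we prove Conjectures \ref{conj.erdos} and \ref{conj.bm} by adapting the method of \cite{chains}. That method compares $A$ with $\I_{k,q}$ through a pointwise inequality valid for all larger numbers of factors, and for $q\leq4$ and $k>K_q$ the conclusion of such a comparison is false. The rest of the paper develops a different argument for these three fields. In Section 4, we construct a degree-weighted coupling between random polynomials with $j$ and $j+1$ factors. In Section 5, we show that $\f(\I_{k,q})$ increases to $1$ after its minimum. In Section 6, we use the coupling to turn comparisons between the total masses of $\I_{j,q}$ and $\I_{j+1,q}$ into comparisons for all of their subsets, with no loss, and we deduce \eqref{eq.main}. Sections 5 and 6 use the values of $\f(\I_{k,q})$ for $q\leq4$ and $k\leq50$ tabulated in \cite{source}. No other machine computation is needed.

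Throughout, polynomials are monic, $\|f\|=q^{\deg f}$, and $\nu(f)=1/(\|f\|\deg f)$. The letter $p$ denotes an irreducible, $d_p$ its degree, and $v_p(f)$ its multiplicity in $f$. We abbreviate $\I_k=\I_{k,q}$, $\I_{\geq k}=\bigcup_{j\geq k}\I_j$, and $F_k=\f(\I_k)$. For a set $\Q$ of irreducibles, $\I_k(\Q)$ and $\I_{\geq k}(\Q)$ are the subsets whose members have all their irreducible factors in $\Q$. The number $\pi'_q(d)$ of irreducibles of degree $d$ satisfies Gauss' identity $\sum_{d|n}d\pi'_q(d)=q^n$.

\section{The Maximum of the Erd\H{o}s Sum}
We start with a form of the flow argument of \cite{chains} that keeps track of equality.

\begin{lemma}\label{lem.flow}
Let $k\geq1$ and suppose $F_k<\infty$. Suppose that numbers $\varphi(g,f)\geq0$ are given for $f,g\in\I_{\geq k}$ with $f$ a proper divisor of $g$, and that
\[\sum_f\varphi(g,f) \ = \ \nu(g)\quad(g\in\I_{\geq k+1}),\qquad\quad \sum_g\varphi(g,f) \ < \ \nu(f)\quad(f\in\I_{\geq k}).\]
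Then every primitive $A\subset\I_{\geq k}(\Q)$ satisfies $\f(A)\leq\f(\I_k(\Q))$, with equality only if $A=\I_k(\Q)$.
\end{lemma}

\begin{proof}
The claim is clear if $A\subset\I_k$. Otherwise, fix $a\in A\setminus\I_k$ and a divisor $f_0\in\I_k$ of $a$, and let $\delta=\nu(f_0)-\sum_g\varphi(g,f_0)>0$. Let $A'$ be a finite subset of $A$ containing $a$, and let $D$ consist of the elements of $\I_{\geq k}$ that divide a member of $A'$. If $g\in D$ and $\varphi(g,f)>0$, then $f\in D\setminus A'$ by primitivity. Also $f_0\in D\setminus A'$. Hence
\[\f(D\setminus\I_k) \ \leq \ \sum_{f\in D\setminus A'}\sum_g\varphi(g,f) \ \leq \ \f(D\setminus A')-\delta.\]
This gives $\f(A')\leq\f(D\cap\I_k)-\delta\leq\f(\I_k(\Q))-\delta$, and we let $A'$ increase to $A$.
\end{proof}

We think of $\varphi(g,f)$ as mass sent from $g$ to $f$. In this section and the next we will use the convexity bound
\begin{equation}\label{eq.squares}
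\sum_{d\geq1}\frac1{(n+d)^2} \ < \ \frac1{n+\frac12} \ = \ \frac1n-\frac1{n(2n+1)}\qquad(n>0).
\end{equation}

\begin{theorem}\label{thm.erdos}
For every $q$ and every primitive $A\subset\I_{\geq1}(\Q)$, we have $\f(A)\leq\f(\I_1(\Q))$, with equality only if $A=\I_1(\Q)$. In particular, Conjecture \ref{conj.erdos} holds, and $\f(A)<\pi^2/6$.
\end{theorem}

\begin{proof}
Gauss' identity gives $F_1<\pi^2/6$. We apply Lemma \ref{lem.flow} to the von Mangoldt chain of \cite{chains}, modified so that it never reaches $1$. For $g\in\I_{\geq2}$ and each divisor $p^m$ of $g$ with $m\geq1$, send mass $\nu(g)d_p/\deg g$ to $g/p^m$. The one exception is that if $g=p^m$, then this mass is sent to $p$. The total sent from $g$ is $\nu(g)$.

Let $\deg f=n$. By Gauss' identity, the ordinary moves bring $f$ the mass
\[\sum_{p}\sum_{m\geq1}\frac{d_p}{\|fp^m\|(n+md_p)^2} \ = \ \frac1{\|f\|}\sum_{d\geq1}\frac1{(n+d)^2}.\]
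If $f$ is irreducible, the exceptional moves add
\[\sum_{m\geq2}\frac1{m^2n\|f\|^m} \ \leq \ \frac1{4n(2^n-1)\|f\|} \ \leq \ \frac1{n(2n+1)\|f\|}.\]
By \eqref{eq.squares}, the total is less than $\nu(f)$.
\end{proof}

It follows that every $F_k$ is finite. Since $\f(\I_{1,q})\to\pi^2/6$ as $q\to\infty$ \cite{source}, the constant $\pi^2/6$ is the best one independent of $q$.

\section{The Banks-Martin Inequality for $q\geq5$}
For general $k$, the flow must remove one irreducible at a time. We weight each irreducible by $\|p\|/(\|p\|-2)$, following the treatment of odd primes in \cite{chains}.

\begin{theorem}\label{thm.bm}
Let $q\geq5$ and $k\geq1$. Every primitive $A\subset\I_{\geq k}(\Q)$ satisfies $\f(A)\leq\f(\I_k(\Q))$, with equality only if $A=\I_k(\Q)$. In particular, Conjecture \ref{conj.bm} holds.
\end{theorem}

\begin{proof}
Let $\lambda(g)=\sum_pv_p(g)d_p\|p\|/(\|p\|-2)$, and send mass $\nu(g)v_p(g)\lambda(p)/\lambda(g)$ from $g$ to $g/p$. The total sent from $g$ is $\nu(g)$. Fix $f$ of degree $n\geq1$, and write $\lambda=\lambda(f)\geq n$ and $t_d=1/((n+d)(\lambda+d))$. Since $\lambda(p)\geq d_p$, the mass received by $f$, multiplied by $\|f\|$, is at most
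\[\sum_p\frac{(v_p(f)+1)d_p}{\|p\|-2}\,t_{d_p} \ \leq \ \frac{\lambda-n}{2}\,t_1+\sum_{d\geq1}a_dt_d,\qquad\text{where } a_d=\frac{d\pi'_q(d)}{q^d-2}.\]
We have
\[\frac{\lambda-n}2\,t_1 \ \leq \ \frac12\bigg(\frac1{n+\frac12}-\frac1{\lambda+\frac12}\bigg),\qquad \sum_{d\geq1}t_d \ \leq \ \frac12\bigg(\frac1{n+\frac12}+\frac1{\lambda+\frac12}\bigg),\]
the second by \eqref{eq.squares} and $2t_d\leq(n+d)^{-2}+(\lambda+d)^{-2}$. By Lemma \ref{lem.flow}, it therefore suffices to show that
\begin{equation}\label{eq.bmgoal}
\sum_{d\geq1}(a_d-1)t_d \ < \ \frac1{n(2n+1)}.
\end{equation}
Here $a_1-1=2/(q-2)$, and $a_d\leq1$ for $d\geq2$ because $d\pi'_q(d)\leq q^d-q$. When $q\geq7$, the left side of \eqref{eq.bmgoal} is at most $\frac25(n+1)^{-2}$, which is enough.

When $q=5$, we have $a_2=\frac{20}{23}$, $a_3=\frac{120}{123}$, and $a_4=\frac{600}{623}$. Thus $1-a_2>\frac18$ and $(1-a_3)+(1-a_4)>\frac1{24}$. With $m=n+1$, we also have $t_d/t_1\geq m^2/(m+d-1)^2\geq1-2(d-1)/m$. So the left side of \eqref{eq.bmgoal} is at most
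\[\frac23t_1-\frac18t_2-\frac1{24}t_4 \ \leq \ \Big(\frac12+\frac1{2m}\Big)t_1 \ \leq \ \frac{m+1}{2m^3} \ < \ \frac1{2m(m-1)} \ < \ \frac1{n(2n+1)}.\]
Conjecture \ref{conj.bm} is the case $A=\I_{k+1}$, $\Q=\I_1$.
\end{proof}

\section{Random Polynomials with $j$ Irreducible Factors}
As in Lichtman's work over the integers \cite{lichtman20}, we write $F_j$ as an integral. For $s>0$, let
\[u=e^{-s},\qquad z=\frac uq,\qquad z_p=z^{d_p},\qquad h_j=\sum_{f\in\I_j}z^{\deg f},\qquad L=h_1,\]
so that $F_j=\int_0^\infty h_j\,ds$ for $j\geq1$. From now on, a prime on a function of $s$ denotes $d/ds$, and integrals are over $0<s<\infty$ unless limits are shown. The Euler product $\prod_p(1-z_p)^{-1}=(1-u)^{-1}$ gives $L\leq-\log(1-u)$, and clearly $L^j/j!\leq h_j\leq L^j$. These bounds make the boundary terms vanish in the integrations by parts below.

Let $\mu_j$ be the probability measure $z^{\deg f}/h_j$ on $\I_j$, and let $\E_j$ be its expectation. Counting the multiples of $p^m$ gives
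\begin{equation}\label{eq.mean}
\E_jv_p \ = \ \sum_{m=1}^jz_p^m\,\frac{h_{j-m}}{h_j}.
\end{equation}
We set $\eta(f)=\sum_pv_p(f)d_pz_p$ and
\[r_j=\frac{h_{j+1}}{h_j},\qquad R_j=-\frac{h_{j+1}'}{h_j},\qquad E_j=\E_j\eta,\qquad H=\frac u{1-u},\qquad b=\sum_p\frac{d_pz_p^2}{1-z_p}.\]
Differentiating the Euler product shows that $-L'=\sum_pd_pz_p=H-b$. For any numbers $\alpha_p\geq0$, the substitution $g=fp$ gives
\begin{equation}\label{eq.add}
\sum_{g\in\I_{j+1}}z^{\deg g}\sum_p\alpha_pv_p(g) \ = \ h_j\sum_p\alpha_pz_p(1+\E_jv_p).
\end{equation}
The choices $\alpha_p=1$ and $\alpha_p=d_p$ yield
\begin{equation}\label{eq.rR}
(j+1)r_j \ = \ L+\sum_pz_p\E_jv_p,\qquad\quad R_j \ = \ H+E_j-b.
\end{equation}

\subsection{A Weighted Coupling}
The \emph{shadow} $\partial B$ of a set $B\subset\I_{j+1}$ is the set of elements of $\I_j$ that divide a member of $B$. Part (i) below is an instance of Efron's monotonicity theorem \cite{efron}, and of the product theorem for normalized matchings of Harper \cite{harper} and Hsieh and Kleitman \cite{hk}. We include its proof because the same construction gives part (ii), on which our argument rests.

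\begin{proposition}\label{prop.coupling}
Let $j\geq0$ and $B\subset\I_{j+1}$. Then
\begin{enumerate}
\item[(i)] $\mu_{j+1}(B)\leq\mu_j(\partial B)$, $\ \E_{j+1}v_p\geq\E_jv_p$ for every $p$, and $r_{j+1}\leq r_j$;
\item[(ii)] $\E_{j+1}[(\deg-1)1_B]\leq\E_{j+1}[\deg-1]\,\mu_j(\partial B)$;
\item[(iii)] $\Cov_{\mu_j}(\deg,\eta)\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For measures $\alpha$ on $\I_{j+1}$ and $\beta$ on $\I_j$, write $\alpha\to\beta$ if the mass of each polynomial under $\alpha$ can be distributed among its divisors in $\I_j$ so as to produce a constant multiple of $\beta$. Fix $N$. For $1\leq e\leq N$, let $\lambda_j^e$ give mass $z^{\deg f}$ to each $f\in\I_j$ whose irreducible factors all have degree in $[e,N]$. We prove by downward induction on $e$ that, for all $j$,
\begin{equation}\label{eq.induct}
\lambda^e_{j+1}\to\lambda^e_j,\qquad\quad \big(\deg-e(j+1)+j\big)\lambda^e_{j+1}\to\lambda^e_j,
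\end{equation}
and that $\Cov(\deg,\eta)\leq0$ under the normalization of $\lambda_j^e$. Taking $e=1$ and letting $N\to\infty$ then gives the proposition. For the last claim in (i), note that the probability $z_p/r_j$ of being divisible by $p$ under $\mu_{j+1}$ is then nondecreasing in $j$.

Let $\beta_i$ give mass $z^{ei}$ to each product of $i$ irreducibles of degree $e$, and let $a_i$ be its total mass. Put $n=\pi'_q(e)\geq1$. Removing a uniformly random factor shows that $\beta_{i+1}\to\beta_i$ and $(i+1)a_{i+1}=z^e(n+i)a_i$. This settles the case $e=N$, in which $\deg$ and $\eta$ are constant.

Now let $e<N$. Write $\lambda_m=\lambda_m^{e+1}$, let $y_m$ be its total mass, and let $V_{p,m}$ be the mean of $v_p$ under its normalization. By induction, the numbers $w_{p,m}=V_{p,m+1}-V_{p,m}$ are nonnegative, and $\sum_pw_{p,m}=1$. With sums over $e<d_p\leq N$, put
\[\ell_m=\sum_pz_p(1+V_{p,m}),\qquad \rho_m=\sum_p(d_p-e)z_p(1+V_{p,m}),\qquad \tau_m=z^e(n+j-m)+\ell_m.\]
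As in \eqref{eq.add}, we have $(m+1)y_{m+1}=\ell_my_m$, and $(\deg-e(m+1))\lambda_{m+1}$ has total mass $\rho_my_m$. Adding the two statements \eqref{eq.induct} for $e+1$, we see that this last measure can be moved to $\rho_m\lambda_m$. Furthermore,
\[\rho_{m+1}-\rho_m \ = \ \sum_pw_{p,m}(d_p-e)z_p \ \leq \ \sum_pw_{p,m}(z^e-z_p) \ = \ \tau_m-\tau_{m+1},\]
because $(d+1)z^d\leq1$ for $d\geq1$ and $z\leq\frac12$. Thus $\rho_m$ is nondecreasing, while $\tau_m$ and $\tau_m+\rho_m$ are nonincreasing.

The measure $\lambda_j^e$ is the sum of the \emph{lower cells} $\beta_{j-m}\otimes\lambda_m$, of mass $P_m=a_{j-m}y_m$, for $0\leq m\leq j$. Likewise $\lambda^e_{j+1}$ is the sum of the \emph{upper cells} $\beta_{j+1-m}\otimes\lambda_m$, of mass $P_m^+=a_{j+1-m}y_m$, for $0\leq m\leq j+1$. Upper cell $m$ can be moved to a multiple of lower cell $m$ if $m\leq j$, and to a multiple of lower cell $m-1$ if $m\geq1$. Let $P=\sum P_m$ and $P^+=\sum P_m^+$, let bars denote averages with weights $P_m$, and define
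\[\Lambda_m=\frac{P^+}{P}\sum_{i\geq m}P_i-\sum_{i>m}P_i^+,\qquad\quad \Gamma_m=\sum_{i\geq m}(\rho_i-\bar\rho)P_i.\]
Then $\Lambda_0=P_0^+$ and $\Lambda_{j+1}=\Gamma_0=\Gamma_{j+1}=0$, and $\Gamma_m\geq0$ because $\rho_i$ is nondecreasing. The ratio $P_m^+/P_m=z^e(n+j-m)/(j+1-m)$ is nondecreasing in $m$. Hence $\sum_{i\geq m}P_i/P\leq\sum_{i\geq m}P_i^+/P^+$, which says that $\Lambda_m\leq P_m^+$.

Writing $j+1=(j+1-i)+i$ and using the recursions for $a_i$ and $y_i$, we find for $0\leq m\leq j$ that
\[(j+1)\sum_{i>m}P_i^+ \ = \ \sum_{i\geq m}\tau_iP_i-(j+1-m)P_m^+.\]
The case $m=0$ gives $(j+1)P^+/P=\bar\tau$, and so
\[(j+1)\Lambda_m \ = \ (j+1-m)P_m^++\sum_{i\geq m}(\bar\tau-\tau_i)P_i.\]
Since $\tau_i$ is nonincreasing, $\Lambda_m\geq0$. Since $\tau_i+\rho_i$ is nonincreasing, $(j+1)\Lambda_m-\Gamma_m\geq P_m^+\geq\Lambda_m$. Altogether,
\[0 \ \leq \ \Lambda_m \ \leq \ P_m^+,\qquad\quad 0 \ \leq \ j\Lambda_m-\Gamma_m \ \leq \ jP_m^+.\]

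For the first statement in \eqref{eq.induct}, send mass $\Lambda_m$ from upper cell $m$ to lower cell $m$, and the rest to lower cell $m-1$. Lower cell $m$ receives $(P^+/P)P_m$, as required.

For the second statement, the weight on upper cell $m$ is $j+(\deg g-em)$, where $g$ is the product of the factors of degree greater than $e$. When $m\geq1$, we move the part weighted by $\deg g-em$ to lower cell $m-1$, where it contributes $\rho_{m-1}P_{m-1}$. Of the remaining mass $jP_m^+$, we send $j\Lambda_m-\Gamma_m$ to lower cell $m$ and the rest to lower cell $m-1$. In total, lower cell $m$ receives $(jP^+/P+\bar\rho)P_m$, as required.

Finally, the covariance of $\deg$ and $\eta$ within each lower cell is nonpositive by induction. From cell $m$ to cell $m+1$, the mean of $\deg$ changes by $\sum_pw_{p,m}(d_p-e)\geq0$. The mean of $\eta$ changes by $\sum_pw_{p,m}(d_pz_p-ez^e)\leq0$, since $dz^d$ is nonincreasing in $d$. The covariance of the cell means is therefore nonpositive as well, which completes the induction.
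\end{proof}

\subsection{Differential Inequalities}
We next compare the rates at which $r_j$, $E_j$, and $b$ decay. Put
\[\omega \ = \ qz^2 \ = \ \frac{u^2}{q},\qquad\quad \kappa \ = \ \frac1{1-\omega}.\]
Note that $\omega<z<\frac12$, that $\kappa-1=\kappa\omega$, and that $1<\kappa\leq1+2\omega<2$. Also $-H'=H/(1-u)\geq\kappa H$.

\begin{lemma}\label{lem.rates}
For $j\geq1$,
\[-r_j' \ \geq \ r_j,\qquad E_j'+\kappa E_j \ \geq \ 0,\qquad -b'-\kappa b \ \geq \ \kappa-1+2\omega(z-\omega)+\tfrac43\omega^2.\]
In particular, $(E_j-b)'+\kappa(E_j-b)>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop.coupling}(i), $-r_j'/r_j=\sum_pd_p(\E_{j+1}v_p-\E_jv_p)\geq1$.

Next, $E_j'=-\sum_pd_p^2z_p\E_jv_p-\Cov_{\mu_j}(\deg,\eta)$. By \eqref{eq.mean}, the ratio $\E_jv_p/z_p$ takes its largest value, say $c$, when $d_p=1$. We have $d\pi'_q(d)z^{2d}\leq\omega^d$, with equality for $d=1$, and $\kappa-d<0$ for $d\geq2$. Proposition \ref{prop.coupling}(iii) therefore gives
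\[E_j'+\kappa E_j \ \geq \ \sum_p(\kappa-d_p)d_pz_p^2\,\frac{\E_jv_p}{z_p} \ \geq \ c\sum_{d\geq1}(\kappa-d)\omega^d \ = \ 0.\]

Finally,
\[-b'-\kappa b \ = \ \sum_p\frac{d_pz_p^2}{1-z_p}\bigg(d_p+\frac{d_p}{1-z_p}-\kappa\bigg),\]
and every term is positive. Let $\iota=1/(1-z)$, so that $\iota-\kappa\geq z-\omega$. The irreducibles of degree $1$ contribute
\[\omega\iota(1+\iota-\kappa) \ \geq \ \omega\big(\kappa+2(\iota-\kappa)\big) \ \geq \ \kappa-1+2\omega(z-\omega).\]
Those of degree $2$ contribute at least $\omega^2(1-1/q)(4-\kappa)/(1-z^2)$. For $q\geq3$, this is at least $\frac43\omega^2$. For $q=2$, it is at least $\omega^2(3-2\omega)/(2-\omega)\geq\frac43\omega^2$.
\end{proof}

\begin{lemma}\label{lem.cross}
Let $j\geq1$ and $\xi_j=E_j-b-r_j$. At every $s$ where $\xi_j\geq-z$, we have $\xi_j'+\kappa\xi_j>\frac23\omega$.
\end{lemma}

\begin{proof}
Let $r=(1+4z)/3$, which lies between $z$ and $1$. We claim that $r_j\leq r$. If not, then $r_i>r$ for all $i\leq j$, and \eqref{eq.mean} gives $\E_jv_p\leq z_p/(r-z_p)$. Since $b\leq\frac{\omega}{(1-z)(1-\omega)}\leq\frac z{(1-z)^2}$, it follows that
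\[E_j-b \ \leq \ \sum_p\frac{d_pz_p^2}{1-z_p}\cdot\frac{1-r}{r-z_p} \ \leq \ b\,\frac{1-r}{r-z} \ \leq \ \frac{2z(1-2z)}{(1-z)^2(1+z)} \ < \ \frac{1+z}3.\]
The last step holds because $(1-z^2)^2-6z(1-2z)\geq1-6z+10z^2>0$. But then $\xi_j<-z$, a contradiction.

Hence $1-r_j\geq\frac23(1-2z)$. Using Lemma \ref{lem.rates} and $\kappa-1\geq\omega$, we conclude that
\[\xi_j'+\kappa\xi_j \ \geq \ (\kappa-1)(1-r_j)+2\omega(z-\omega)+\tfrac43\omega^2 \ \geq \ \tfrac23\omega(1+z-\omega) \ > \ \tfrac23\omega.\qedhere\]
\end{proof}

\section{Monotonicity of $\f(\I_{k,q})$ for $q\leq4$}
In this section $q\in\{2,3,4\}$ and $K=K_q$. We quote the following facts from the table in the appendix of \cite{source}.

\begin{proposition}[G\'omez-Colunga, Kavaler, McNew, Zhu]\label{prop.data}
We have $F_1>F_2>\cdots>F_{K+2}$ and $F_{K+2}<F_{K+3}<\cdots<F_{50}$, with the values
\[\begin{array}{c|c|c|c|c}
q&K&F_K&F_{K+1}&F_{K+2}\\ \hline
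2&2&1.064442\ldots&0.975563\ldots&0.956237\ldots\\
3&4&1.003969\ldots&0.996017\ldots&0.994968\ldots\\
4&7&1.000151\ldots&0.999804\ldots&0.999781\ldots
\end{array}\]
\end{proposition}

To handle the remaining indices, we will use the estimate
\begin{equation}\label{eq.b}
b \ \leq \ u^2\sum_{d\geq1}\frac1{q^d-1} \ \leq \ b_qu^2,\qquad\text{where } b_2=1.61,\quad b_3=0.69,\quad b_4=0.43.
\end{equation}

\begin{proposition}\label{prop.large}
If $j\geq50$, then $F_{j+1}>F_j$.
\end{proposition}

\begin{proof}
Let $(c_1,c_2,c_3,c_4)=(1.16,\,0.94,\,0.88,\,0.8)$, and put
\[C_0=\sum_{m=1}^4c_m(2/q)^m,\qquad C_1=\sum_{m=1}^4mc_m(2/q)^m,\qquad \beta=C_1+0.52.\]
For $q=2,3,4$, the pairs $(C_0,C_1)$ are $(3.78,\,8.88)$, $(1.609\ldots,\,3.023\ldots)$, and $(0.975,\,1.58)$. Let $y=1/(H+\beta u)$. Integration by parts gives $F_{j+1}=\int\big((1-y')r_j+yR_j\big)h_j\,ds$. Using \eqref{eq.rR} and $y'=y^2(H^2+H+\beta u)$, we obtain
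\[F_{j+1}-F_j \ = \ \int Xyh_j\,ds,\qquad X \ = \ E_j-b-\beta u+r_j\bigg(\beta u+\frac{\beta u}{1+\beta(1-u)}-1\bigg).\]
We show that $X>0$ for every $s$.

First suppose that $u\leq0.9999$, so that $L\leq-\log(1-u)\leq9.22u$. Multiplying by a fixed linear polynomial shows that $r_j\geq z$, and \eqref{eq.rR} gives $(j+1)r_j\leq L+E_j$. Hence
\[X \ \geq \ jz-L-b-\beta u \ \geq \ \Big(\frac{50}q-9.22-b_q-\beta\Big)u \ > \ 0.\]

Now suppose that $u>0.9999$. By \eqref{eq.rR} and Proposition \ref{prop.coupling}(i), $(i+1)r_i$ is nondecreasing in $i$. So for $m\leq4$,
\[\frac{h_{j-m}}{h_j} \ \geq \ r_j^{-m}\prod_{i=1}^m\Big(1-\frac i{51}\Big).\]
The irreducibles of degree $1$ give $\sum_pd_pz_p^{m+1}\geq u^{m+1}q^{-m}$. Including those of degree $2$ gives $\sum_pd_pz_p^2\geq\frac{19}{16}u^4/q$. Inserting these bounds in \eqref{eq.mean}, and using $t^{-m}\geq1-m(t-1)$ with $t=2r_j$, we get
\[E_j \ \geq \ \sum_{m=1}^4c_m(qr_j)^{-m} \ \geq \ C_0+C_1-2C_1r_j.\]
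The coefficient of $r_j$ in $X$ is at least $2\beta-1-\beta(2+\beta)10^{-4}>2C_1$. Therefore $X\geq C_0-b_q-0.52>0$.
\end{proof}

\begin{theorem}\label{thm.valley}
For $q=2$, $3$, and $4$, the sequence $\f(\I_{k,q})$ decreases strictly until $k=4$, $6$, and $9$ respectively, and from there it increases strictly to $1$. In particular, $F_k>1$ for $1\leq k\leq K_q$ and $F_k<1$ for $k>K_q$.
\end{theorem}

\begin{proof}
By the two propositions above, only the value of the limit remains to be found. For $0<t<1$,
\[\sum_{j\geq0}t^jh_j \ = \ \prod_p(1-tz_p)^{-1} \ = \ (1-u)^{-t}\exp\bigg(-\sum_p\sum_{m\geq2}\frac{t-t^m}m\,z_p^m\bigg),\]
and the double sum lies between $0$ and $(1-t)b$. Using \eqref{eq.b}, we find that
\[(1-t)\sum_{j\geq1}F_jt^j \ = \ (1-t)\int_0^1\big((1-u)^{-t}-1\big)\frac{du}u+O(1-t),\]
which tends to $1$ as $t\to1$. The bounded, eventually increasing sequence $F_j$ converges, and by Abel's theorem its limit is $1$.
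\end{proof}

\section{The Banks-Martin Inequality for All $q$}
For $q\leq4$, we will add mass $1-F_j$ to each layer $\I_j$ with $j>K_q$, in such a way that passing to a shadow never loses mass. If $w$ is a polynomial in $u$ that is positive for $0<u<1$, and $B\subset\I_j$ with $j\geq1$, we write
\[\nu_w(B) \ = \ \sum_{f\in B}\int wz^{\deg f}\,ds \ = \ \int wh_j\,\mu_j(B)\,ds.\]
Thus $\nu_1=\f$. The added mass will be proportional to $\nu_\sigma$, where $\sigma=u(1-u)$. We put
\[S_j \ = \ \nu_\sigma(\I_j) \ = \ \sum_{f\in\I_j}\frac1{\|f\|(\deg f+1)(\deg f+2)}.\]

\subsection{Bounds for Shadows}
The following criterion, valid for every $q$, reduces an inequality for all subsets of $\I_{j+1}$ to the inequality for $\I_{j+1}$ itself.

\begin{proposition}\label{prop.criterion}
Let $j\geq1$ and $C\in\{0,1\}$, and let $w$ and $w_+$ be weights as above with $\nu_{w_+}(\I_{j+1})\leq\nu_w(\I_j)$. Let $Y$ solve $Y'=w_++CY$ with $Y(0)=0$, and put $T=w/Y$ and $R=R_j-Cr_j$. Suppose that
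\begin{enumerate}
\item[(1)] $uw_+/w$ is a nondecreasing function of $u$;
\item[(2)] $-T'\geq\kappa T$;
\item[(3)] $(R-T)'+\kappa(R-T)>0$ at every $s$ where $R\geq T$.
\end{enumerate}
Then $\nu_{w_+}(B)\leq\nu_w(\partial B)$ for every $B\subset\I_{j+1}$. The inequality is strict if $B\neq\emptyset$ and $\nu_{w_+}(\I_{j+1})<\nu_w(\I_j)$.
\end{proposition}

\begin{proof}
Note that $R=r_j\E_{j+1}[\deg-C]>0$. Let $\Phi(s)=\int_0^s(w_+h_{j+1}-wh_j)$, so that $\Phi(\infty)\leq0$. We first show that
\begin{equation}\label{eq.Phi}
\Phi R \ \leq \ wh_{j+1}\qquad\text{for all } s>0.
\end{equation}
For any differentiable function $y$,
\begin{equation}\label{eq.y}
(yh_{j+1}-\Phi)' \ = \ (y'-Cy-w_+)h_{j+1}+(w-yR)h_j.
\end{equation}
By (2) and (3), $(R/T)'>0$ wherever $R\geq T$. So $(0,\infty)$ splits into an initial interval on which $R<T$ and a final interval on which $R\geq T$, either of which may be empty.

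On the initial interval, take $y=Y$. Then \eqref{eq.y} is positive, and $Yh_{j+1}-\Phi\to0$ as $s\to0$. Hence $\Phi\leq Yh_{j+1}\leq wh_{j+1}/R$. On the final interval, take $y=w/R=Y\cdot T/R$. Then
\[y'-Cy \ = \ w_+\,\frac TR+Y\Big(\frac TR\Big)' \ \leq \ w_+,\]
so $yh_{j+1}-\Phi$ is nonincreasing. Its limit at infinity is at least $-\Phi(\infty)\geq0$, so it is nonnegative. This proves \eqref{eq.Phi}.

By (1) and Lemma \ref{lem.rates}, $w_+r_j/w=(uw_+/w)(r_j/u)$ is nonincreasing in $s$. Since $\Phi'=wh_j(w_+r_j/w-1)$, it follows that $\Phi'\leq0$ wherever $\Phi\leq0$, and that $\Phi'<0$ wherever $\Phi<0$. Thus $\Psi=\max\{\Phi,0\}$ satisfies $\Phi'\leq\Psi'$ almost everywhere, and $\Psi$ tends to $0$ at both ends of $(0,\infty)$.

Now let $\theta=\mu_{j+1}(B)$ and $\theta_0=\mu_j(\partial B)$. By Proposition \ref{prop.coupling}, we have $\theta\leq\theta_0$ and
\[-\theta' \ = \ \E_{j+1}[(\deg-C)1_B]-\theta\,\E_{j+1}[\deg-C] \ \leq \ \frac R{r_j}(\theta_0-\theta).\]
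Integrating by parts and applying \eqref{eq.Phi}, we obtain
\[\int\Phi'\theta\,ds \ \leq \ \int\Psi'\theta\,ds \ = \ -\int\Psi\theta'\,ds \ \leq \ \int wh_j(\theta_0-\theta)\,ds.\]
This rearranges to $\nu_{w_+}(B)\leq\nu_w(\partial B)$. If $\Phi(\infty)<0$ and $B\neq\emptyset$, then $\Phi'\theta<0=\Psi'\theta$ for all large $s$, so the first inequality is strict.
\end{proof}

\begin{proposition}\label{prop.three}
Let $j\geq1$ and suppose that $\nu_{w_+}(\I_{j+1})\leq\nu_w(\I_j)$. The conclusions of Proposition \ref{prop.criterion} hold in each of the following cases:
\begin{enumerate}
\item[(a)] $w_+=1$ and $w=1+\e\sigma$, where $\e\geq0$;
\item[(b)] $w_+=1+\e\sigma$ and $w=1$, where $0\leq\e\leq2/q$;
\item[(c)] $w_+=\sigma$ and $w=\rho\sigma$, where $\rho\geq\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (a) and (b) we take $C=1$, so that $R=H+\xi_j$ by \eqref{eq.rR}.

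(a) Here $w/u=1/u+\e(1-u)$ decreases with $u$, which gives (1). We have $Y=1/H$ and $T=H+\e u^2$, so (2) holds because $\kappa<2$. Where $R\geq T$, we have $\xi_j\geq0$, and Lemma \ref{lem.cross} gives
\[(R-T)'+\kappa(R-T) \ = \ \xi_j'+\kappa\xi_j+(2-\kappa)\e u^2 \ > \ 0.\]

(b) The derivative of $uw_+$ with respect to $u$ is $1+2\e u-3\e u^2\geq1-\e\geq0$, which gives (1). Put $a=\e(1+2u)/6\leq1/q$ and $D=1+(1-u)a$. Solving for $Y$ gives $Y=D/H$. Hence
\[T \ = \ H/D \ = \ H-\delta,\qquad\text{where } \delta=ua/D\leq z.\]
Since $D\leq2$ and $\omega\leq u/2$, we have $-T'/T=1+w_+T\geq1+H/2\geq\kappa$, which is (2). Next,
\[a-\tfrac23\e(1-u) \ = \ \e\big(u-\tfrac12\big) \ \leq \ \tfrac12\e u \ \leq \ z \ \leq \ (\kappa-1)/u.\]
Multiplying by $a$ and using $2(1-u)a\leq D^2-1$, we get $a^2\leq\frac\e3(D^2-1)+(\kappa-1)aD/u$. Therefore
\[-\delta'-\delta \ = \ \frac{u^2(\e/3+a^2)}{D^2} \ \leq \ \frac{\e u^2}3+(\kappa-1)\delta,\]
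and so $\delta'+\kappa\delta\geq-\frac23\omega$. Where $R-T=\xi_j+\delta\geq0$, we have $\xi_j\geq-z$, and (3) follows from Lemma \ref{lem.cross}.

(c) Take $C=0$. Then $Y=(1-u)^2/2$ and $T=2\rho H$, so (1) and (2) hold. Since $R-T=(E_j-b)-(2\rho-1)H$, condition (3) follows from Lemma \ref{lem.rates} and $-H'\geq\kappa H$.
\end{proof}

\subsection{Bounds for $S_j$}
To apply cases (b) and (c), we need to know that $S_j$ is not too small.

\begin{lemma}\label{lem.S}
Let $q\leq4$ and $K=K_q$. Then $S_{j+1}\geq\frac12S_j$ for all $j\geq K+1$, and
\[1-F_{K+1} \ \leq \ \frac2q\,S_{K+1},\qquad\quad F_{K+1}-F_{K+2} \ \leq \ \frac2q\,S_{K+2}.\]
\end{lemma}

\begin{proof}
When $q=2$, there are $2,1,2,3,6$ irreducibles of degrees $1,\ldots,5$. So $\I_3$ has $4,3,8,14,32$ elements of degrees $3,\ldots,7$, and these alone give $S_3>0.044$. When $q=3$ or $4$, the Euler product gives $-\log(1-u)\leq L+b/2$, and $b<\log2$ by \eqref{eq.b}. Hence $\sigma=(1-u)^2H\geq-\frac12L'e^{-2L}$, and
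\[S_j \ \geq \ \frac12\int_0^\infty e^{-2L}\frac{L^j}{j!}\,dL \ = \ 2^{-j-2}.\]
Let $c=\frac9{20}$ if $q=2$, and $c=\frac16$ otherwise. Comparing these lower bounds with Proposition \ref{prop.data}, we obtain the stated bound for $1-F_{K+1}$, along with
\begin{equation}\label{eq.gap}
F_{K+1}-F_{K+2} \ \leq \ cS_{K+1}.
\end{equation}
Since $c\leq1/q$, it remains only to prove that $S_{j+1}\geq\frac12S_j$ for $j\geq K+1$.

Let $U_j=\nu_{1-u}(\I_j)=\sum_{f\in\I_j}1/(\|f\|n(n+1))$, where $n=\deg f$. We have
\[U_{j+1} \ = \ \sum_{f\in\I_j}\sum_p\frac{(v_p(f)+1)d_p}{\|fp\|(n+d_p)^2(n+d_p+1)} \ \leq \ \sum_{f\in\I_j}\frac1{\|f\|}\bigg(\frac{j/q}{(n+1)^2(n+2)}+\frac1{2n(n+1)}\bigg).\]
Here we used $d_p/\|p\|\leq1/q$, $d\pi'_q(d)\leq q^d$, and $\sum_{m>n}\frac1{(m-1)m(m+1)}=\frac1{2n(n+1)}$. Therefore
\[U_j-U_{j+1} \ \geq \ \sum_{f\in\I_j}\frac1{\|f\|(n+1)(n+2)}\bigg(\frac12+\frac1n-\frac j{q(n+1)}\bigg).\]
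Since $n\geq j$, the last factor is at least $\frac12-\frac1q$. When $q=2$ and $j=3$, it is at least $\frac9{20}$, as this is equivalent to $(n-4)(n-5)\geq0$. Thus $U_j\geq U_{j+1}$ for all $j$, and $U_{K+1}-U_{K+2}\geq cS_{K+1}$.

Now $\int uh_{j+1}\,ds=\int(1-u)R_jh_j\,ds$. By \eqref{eq.rR}, \eqref{eq.gap}, and Theorem \ref{thm.valley}, it follows that
\[\int(1-u)(E_j-b)h_j\,ds \ = \ (F_{j+1}-F_j)+(U_j-U_{j+1}) \ \geq \ 0\qquad(j\geq K+1).\]
By Lemma \ref{lem.rates}, $E_j-b$ has positive derivative at each of its zeros, so it can change sign only once, from negative to positive. As $1-u$ increases with $s$, there is a constant $t\in[0,1]$ such that $(1-u-t)(E_j-b)\geq0$ for all $s$. Finally, $2S_{j+1}=\int(1-u)^2R_jh_j\,ds$, and so
\[2S_{j+1}-S_j \ = \ \int(1-u)^2(E_j-b)h_j\,ds \ \geq \ t\int(1-u)(E_j-b)h_j\,ds \ \geq \ 0.\qedhere\]
\end{proof}

\subsection{The Sharp Bound}
We can now treat every $q$ and $k$.

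\begin{theorem}\label{thm.main}
Let $q$ be a prime power and $k\geq1$. The supremum of $\f(A)$ over primitive sets $A\subset\I_{\geq k}$ is $\max\{\f(\I_{k,q}),1\}$. More precisely:
\begin{enumerate}
\item[(i)] If $k\leq K_q$, then for every set $\Q$ of irreducibles and every primitive $A\subset\I_{\geq k}(\Q)$, we have $\f(A)\leq\f(\I_k(\Q))$, with equality only if $A=\I_k(\Q)$.
\item[(ii)] If $k>K_q$, then $\f(A)<1$ for every primitive $A\subset\I_{\geq k}$, and the constant $1$ is best possible.
\end{enumerate}
\end{theorem}

\begin{proof}
When $q\geq5$, part (i) is Theorem \ref{thm.bm}. In that case $F_j$ is decreasing, and the computation of the limit in Theorem \ref{thm.valley}, which used only convergence and $b=O(u^2)$, shows that $F_k>1$.

Now let $q\leq4$ and $K=K_q$. Define a measure $\nu^*$ on $\I_{\geq1}$ by
\[\nu^* \ = \ \f\quad\text{on $\I_j$ for } j\leq K,\qquad\quad \nu^* \ = \ \f+\frac{1-F_j}{S_j}\,\nu_\sigma\quad\text{on $\I_j$ for } j>K.\]
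For $j>K$, we have $\nu^*(\I_j)=1$, and $\nu^*$ exceeds $\nu$ at every point of $\I_j$ by Theorem \ref{thm.valley}. We claim that
\begin{equation}\label{eq.shadow}
\nu^*(B) \ \leq \ \nu^*(\partial B)\qquad(j\geq1,\ B\subset\I_{j+1}),
\end{equation}
with strict inequality if $j\leq K$ and $B\neq\emptyset$. Each case comes from Proposition \ref{prop.three}, whose conditions on $\e$ and $\rho$ are supplied by Theorem \ref{thm.valley} and Lemma \ref{lem.S}.

If $j<K$, we apply (a) with $\e=0$, using $F_{j+1}<F_j$. If $j=K$, we apply (b) with $\e=(1-F_{K+1})/S_{K+1}$, using $1<F_K$. If $j>K$, then (c) with $\rho=S_{j+1}/S_j$ gives
\begin{equation}\label{eq.sigma}
\frac{\nu_\sigma(B)}{S_{j+1}} \ \leq \ \frac{\nu_\sigma(\partial B)}{S_j}.
\end{equation}
For $j=K+1$, case (b) gives
\[\f(B)+\frac{F_j-F_{j+1}}{S_{j+1}}\,\nu_\sigma(B) \ \leq \ \f(\partial B),\]
and we add $1-F_j$ times \eqref{eq.sigma}. For $j\geq K+2$, case (a) gives
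\[\f(B) \ \leq \ \f(\partial B)+\frac{F_{j+1}-F_j}{S_j}\,\nu_\sigma(\partial B),\]
and we add $1-F_{j+1}$ times \eqref{eq.sigma}. In each of the last three applications, the two layers have equal total mass. This proves \eqref{eq.shadow}.

Let $A\subset\I_{\geq k}(\Q)$ be primitive, and let $B$ be the set of elements of $\I_{k+1}$ that divide a member of $A$. In a finite primitive set, the shadow of the highest layer is disjoint from the set, and replacing that layer by its shadow leaves the set primitive. By \eqref{eq.shadow}, this replacement does not decrease $\nu^*$. Repeating it, we see that every finite subset of $A\setminus\I_k$ has measure at most $\nu^*(B)$, and hence so does $A\setminus\I_k$. Since $A\cap\I_k$ and $\partial B$ are disjoint subsets of $\I_k(\Q)$,
\[\f(A) \ \leq \ \nu^*(A) \ \leq \ \nu^*(A\cap\I_k)+\nu^*(B) \ \leq \ \nu^*(A\cap\I_k)+\nu^*(\partial B) \ \leq \ \nu^*(\I_k(\Q)).\]

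If $k\leq K$, the right side is $\f(\I_k(\Q))$. The third inequality is then strict unless $B=\emptyset$, that is, unless $A\subset\I_k(\Q)$. This proves (i). If $k>K$, the right side is at most $1$, and the first inequality is strict for nonempty $A$. The sets $A=\I_j$ with $j\to\infty$ show that the constant $1$ cannot be lowered, which proves (ii). The formula for the supremum now follows from Theorem \ref{thm.valley}.
\end{proof}

\end{document}
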